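\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Prop}{Proposition}
\newtheorem*{Lemma}{Lemma}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Tr}{Tr}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\MM{\mathcal{M}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\bi{\mathbf{i}}
\def\bj{\mathbf{j}}
\def\bk{\mathbf{k}}

\begin{document}
\title{\textbf{On sums of squares in totally real fields of large degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the Pythagoras number of the ring of integers of a totally real field
in terms of the root discriminant alone, so it need not grow with the degree.
We also find infinitely many totally real fields in which one fixed multiple of
every totally positive integer is a sum of three integral squares.
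\end{abstract}

\section{Introduction}

In a recent paper \cite{DGMY}, Daans, Gajovi\'c, Man and Yatsyna asked whether
the Pythagoras number of the ring of integers of a totally real field must grow
with the degree of the field. Scharlau \cite{Sc} had shown that it can be
arbitrarily large, and Kala and Yatsyna \cite[Cor.~3.3]{KY1} that it is bounded
by a function of the degree. A companion problem goes back to Siegel \cite{Si1},
who proved that for each totally real field there is an integer $m\ge1$ such that
$m$ times any totally positive integer is a sum of integral squares. By
\cite{KY2}, a given $m$ serves only finitely many fields of any given degree.

Here we show that both quantities can be bounded using only the root
discriminant $\delta$. The Pythagoras number is $O_\epsilon(\delta^{3+\epsilon})$,
with a constant which does not depend on the degree. In particular, it is at most
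$3\times10^{26}$ for totally real fields of arbitrarily large degree, and the
question of \cite{DGMY} has a negative answer. Further, there is an integer
$m<10^{48}$ for which $x^2+y^2+z^2$ represents all totally positive multiples of
$m$ over infinitely many totally real fields. This should be compared with
Kitaoka's conjecture, lately proved by Kala, Kominers, Oller and Yatsyna
\cite{KKOY}: only three fields have a classical ternary form which represents
all totally positive integers.

The closest earlier result is the explicit Tartakowsky theorem of Kala, Man,
Visser and Yatsyna \cite{KMVY}, which makes effective a theorem of Hsia, Kitaoka
and Kneser \cite{HKK}. It applies to all positive definite integral lattices of
rank at least five, for integers whose norm exceeds the exponential of a large
power of the discriminant. For five squares we lower this threshold to
$C(\epsilon)^d D^{3+\epsilon}$, where $d$ is the degree and $D$ the discriminant.

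The proofs play the Ramanujan bound against Eichler's mass formula. This is the
standard way to bound the diameter of a Hecke graph \cite{LPS}, and it was used
over totally real fields by Kirschmer and Voight \cite{KV}. We apply it at all
primes dividing a given integer at once, so that every loss is at most
exponential in the degree. Class field towers then supply the examples, as they
do in the recent disproof of the unit distance conjecture (see \cite{Al}).

\section{Preliminaries}

Let $K$ be a totally real number field of degree $d$, with ring of integers
$R=\OO_K$, discriminant $D$ and {\em root discriminant} $\delta=D^{1/d}$. We
denote by $\sigma_1,\dots,\sigma_d$ its embeddings, by $N$ the absolute norm,
and by $K^+$ and $R^+$ the sets of totally positive elements. For $\alpha\in R^+$,
let $\tau(\alpha)$ be the number of ideals dividing $\alpha$. The
{\em Pythagoras number} $P(A)$ of a ring $A$ is the least $s$ such that every sum
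of squares in $A$ is a sum of $s$ squares.

We refer to \cite{Vo} for the arithmetic of quaternion algebras. Let
$B=(-1,-1)_K$, let $\Lambda=R+R\bi+R\bj+R\bk$, and fix a maximal order
$\MM\supset\Lambda$. The values of the reduced norm $\nrd$ on $\Lambda$ are the
sums of four squares in $R$. The reduced traces of $x$, $x\bi$, $x\bj$, $x\bk$
are integral for $x\in\MM$, so $2\MM\subset\Lambda$. At an odd prime $\p$ we have
$\Lambda_\p=\MM_\p\cong M_2(R_\p)$. Recall also that $\nrd(B^\times)=K^+$, that
$\nrd(\MM_\p)=R_\p$ for all $\p$, and that maximal orders are locally conjugate.
A hat will denote the finite adelic completion and a superscript $1$ the group of
elements of reduced norm one.

We need two further results. The first is the {\em mass formula}
\cite[Ch.~26 and 29]{Vo}, in its form for the norm one group:
\begin{equation}\label{eq:mass}
\sum_{g\in B^1\backslash\widehat B^1/\widehat\MM^1}
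\frac{1}{|B^1\cap g\widehat\MM^1g^{-1}|}
=\frac{D^{3/2}\zeta_K(2)}{(4\pi^2)^d}\prod_{\p\text{ ramified in }B}(N\p-1).
\end{equation}
The second is the {\em Ramanujan bound}. Let $\Pi$ be an irreducible constituent
of $L^2(B^\times\backslash\widehat B^\times/\widehat R^\times)$ which is not
one-dimensional. By \cite{JL} it corresponds to a Hilbert cusp form of parallel
weight two, and this form is tempered at all finite places by a theorem of
Blasius \cite{Bl}. Thus if $\p$ is odd, the Hecke operator $T(\p^e)$, defined by
the matrices in $M_2(R_\p)$ with determinant of valuation $e$, acts on the
$\Lambda_\p^\times$-fixed vectors of $\Pi$ by a scalar $\lambda$ with
\begin{equation}\label{eq:ram}
|\lambda|\le(e+1)(N\p)^{e/2}.
\end{equation}

\section{Results}

\begin{Theorem}
For every $\epsilon>0$ there is a constant $C(\epsilon)$, depending only on
$\epsilon$, with the following property. Let $K$ be a totally real field and put
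\[
A=\min\{C(\epsilon)\,\delta^{3+\epsilon},\ 2\times10^8\,\delta^6\}.
\]
Then every $\alpha\in R^+$ which is a square modulo $2R$ and has
$N(\alpha)\ge A^d$ is a sum of five squares in $R$. Moreover, $P(R)\le A$.
\end{Theorem}

\begin{rmk}
Every sum of squares is a square modulo $2R$, so the congruence condition is
necessary. Martinet \cite{Ma} constructed an infinite tower of totally real
fields with $\delta<1059$. By Theorem~1, $P(\OO_K)\le3\times10^{26}$ for every
field $K$ in this tower.
\end{rmk}

\begin{Theorem}
Let $K$ be a totally real field, $\ell>500\,\delta^3$ a rational prime and
$\beta\in R^+$. Then $4\ell\beta$ is a sum of four squares in $R$. If $\beta$ is a
sum of three squares in $K$, and $\theta\in R$ is any element of negative norm,
then $(2\theta\ell)^2\beta$ is a sum of three squares in $R$.
\end{Theorem}

\begin{Theorem}
There are a positive integer $m<10^{48}$ and an infinite tower of totally real
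number fields $K$ such that every element of $m\OO_K^+$ is a sum of three squares
in $\OO_K$. More generally, let $F$ be a totally real number field and $L$ a
positive definite quadratic $\OO_F$-lattice of rank at least $3$. Then there is
an integer $m\ge1$ such that $L\otimes\OO_K$ represents all of $m\OO_K^+$ for
infinitely many totally real number fields $K\supset F$.
\end{Theorem}

\begin{rmk}
For given $F$, $L$ and $m$ there are only finitely many such fields $K$ of each
degree \cite[Th.~2]{KY2}. Theorem~3 shows that the restriction on the degree
cannot be removed for any lattice of rank at least $3$. Rank $3$ is the least
possible, since a definite binary space already omits some elements of $K^+$ for
local reasons.
\end{rmk}

\begin{Theorem}
If $p$ is a sufficiently large prime and $K$ is the maximal real subfield of the
$p$-th cyclotomic field, then $P(\OO_K)\ge\sqrt\delta/6$. Also, for every $n$
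there is a totally real field of infinite degree whose ring of integers has
finite Pythagoras number at least $n$.
\end{Theorem}

\begin{rmk}
By Theorems 1 and 4, the largest Pythagoras number among totally real fields of
root discriminant at most $\delta$ is finite, and lies between
$\delta^{1/2-o(1)}$ and $\delta^{3+o(1)}$. We do not determine the exponent. For
fields of infinite degree, the finite values constructed in \cite{DGMY} are all
at most $6$.
\end{rmk}

\section{Proof of Theorem 1}

\subsection{}

Theorems 1 and 2 will both be deduced from the following statement.

\begin{Prop}
Let $\alpha\in R^+$ be prime to $2$ and a square modulo $2R$, and suppose that
\begin{equation}\label{eq:hyp}
N(\alpha)^{1/2}>\tau(\alpha)\,(11\,\delta^{3/2})^d .
\end{equation}
Then for every $g\in\widehat B^\times$ with $\nrd(g)\in K^+$ there is
$h\in\widehat\Lambda$ such that $\nrd(h)=\alpha$ and $gh\in B^\times$.
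\end{Prop}

We first check that for $\p\mid2$ the group $\nrd(\Lambda_\p^\times)$ contains
every unit which is a square modulo $2$. It contains the squares of units, so it
is enough to consider $1+2a$ with $a\in R_\p$. Choose $b$ with
$b^2\equiv a\pmod\p$. Then $1+2a=(1+2b^2)(1+2c)$ with $c\in\p R_\p$, and by
Hensel's lemma $c=e+e^2$ for some $e\in\p R_\p$. It remains to note that
\[
1+2b^2=\nrd(1+b\bi+b\bj),\qquad 1+2c=\nrd(1+e+e\bi).
\]

For each non-trivial class in the finite group $R^\times/R^{\times2}$, choose a
prime $\q\nmid2\alpha$ modulo which this class is not a square. Call the set of
these primes $S$. Let $V\subset\widehat R^\times$ be the open subgroup of elements
which are squares modulo $2$ and modulo each $\q\in S$, and put
\[
U=\{k\in\widehat\Lambda^\times:\nrd(k)\in V\}.
\]
Then $U$ contains $\widehat R^\times$ and $\widehat\Lambda^1$, and
\begin{equation}\label{eq:units}
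\nrd(U)=V,\qquad K^\times\cap V=R^{\times2}.
\end{equation}

Consider the finite set $Y=B^\times\backslash\widehat B^\times/U$. Give the class
$y$ of an element $x$ the weight $w_y=[B^\times\cap xUx^{-1}:R^\times]$. With a
suitable normalization of the measure, the $L^2$ norm of a function $f$ on $Y$ is
given by $\|f\|^2=\sum_y|f(y)|^2/w_y$. The reduced norm induces a map
\[
\nu:Y\to K^+\backslash\widehat K^\times/V.
\]
Let $Y_1=\nu^{-1}(1)$ and $M=\sum_{y\in Y_1}1/w_y$.

\subsection{}

We now bound $M$ and the weights on $Y_1$. Since $\nrd(B^\times)=K^+$ and
$\nrd(U)=V$, the natural map
$B^1\backslash\widehat B^1/\widehat\Lambda^1\to Y_1$ is onto. For
$x\in\widehat B^1$ put $\Gamma_x=B^1\cap x\widehat\Lambda^1x^{-1}$. By
\eqref{eq:units} we have $B^\times\cap xUx^{-1}=R^\times\Gamma_x$, so the class of
$x$ has weight $|\Gamma_x|/2$.

An element of $\Gamma_x$ has reduced trace $2t$, where $t\in R$ has all its
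conjugates in $[-1,1]$. Hence $t\in\{0,\pm1\}$. So $\Gamma_x$ is a finite subgroup
of $\mathrm{SU}(2)$ of exponent dividing $4$, and $|\Gamma_x|\le8$. This gives
\begin{equation}\label{eq:w}
w_y\le4\quad\text{for } y\in Y_1.
\end{equation}

Since $2\MM\subset\Lambda$, the index of $\widehat\Lambda^1$ in $\widehat\MM^1$ is
at most $|\MM/2\MM|=16^d$. The sum $\sum1/|\Gamma_x|$ over
$B^1\backslash\widehat B^1/\widehat\Lambda^1$ is equal to this index times
\eqref{eq:mass}. The finite primes ramified in $B$ divide $2$, so the product in
\eqref{eq:mass} is at most $2^d$. Also $\zeta_K(2)\le(\pi^2/6)^d$. Therefore
\begin{equation}\label{eq:M}
4M\le8\cdot16^d\cdot2^d\Big(\frac{\delta^{3/2}}{24}\Big)^d
=8\Big(\frac43\,\delta^{3/2}\Big)^d<(11\,\delta^{3/2})^d.
\end{equation}

\subsection{}

Let $\Delta=\{h\in\widehat\Lambda:\nrd(h)\in\alpha V\}$, and define an operator on
functions on $Y$ by
\[
(Tf)(x)=\sum_{h\in\Delta/U}f(xh).
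\]
The set $\Delta$ is a product of local sets. At a prime $\p$ with
$\p^e\,\|\,\alpha$, $e\ge1$, the local set defines $T(\p^e)$. At $\q\in S$ it is
one of the two cosets of $U_\q$ in $\Lambda_\q^\times$, and so defines a unitary
operator. At every other prime $\p$ it is $U_\p$; for $\p\mid2$ this uses the
hypotheses on $\alpha$. In particular,
\[
|\Delta/U|=\sum_{\mathfrak a\mid\alpha}N\mathfrak a\ge N(\alpha).
\]
The $U$-fixed vectors in the one-dimensional constituents of
$L^2(B^\times\backslash\widehat B^\times/\widehat R^\times)$ factor through $\nu$.
Hence \eqref{eq:ram} gives
\begin{equation}\label{eq:gap}
\|Tf\|\le\tau(\alpha)N(\alpha)^{1/2}\,\|f\|
\end{equation}
whenever $f$ is orthogonal to all functions which factor through $\nu$.

Let $o$ and $y$ be the classes of $1$ and $g$. Both lie in $Y_1$. Write the
characteristic function of $o$ as
\[
1_o=\frac{1}{w_oM}\,1_{Y_1}+f.
\]
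Then $f$ is supported on $Y_1$ and orthogonal to $1_{Y_1}$. So \eqref{eq:gap}
applies to $f$, and $\|f\|^2\le\|1_o\|^2=1/w_o$. For $h\in\Delta$ the class of $gh$
lies in $Y_1$, because $\alpha\in K^+$. Using $|(Tf)(y)|\le\sqrt{w_y}\,\|Tf\|$, we
get
\[
(T1_o)(y)\ge\frac{N(\alpha)}{w_oM}
-\tau(\alpha)N(\alpha)^{1/2}\sqrt{\frac{w_y}{w_o}}.
\]
The right side is positive if $N(\alpha)^{1/2}>\tau(\alpha)M\sqrt{w_ow_y}$, and this
inequality follows from \eqref{eq:hyp}, \eqref{eq:w} and \eqref{eq:M}.

Thus $gh_1=bk$ for some $h_1\in\Delta$, $b\in B^\times$ and $k\in U$. The element
$h_2=h_1k^{-1}=g^{-1}b$ lies in $\Delta$, and its reduced norm lies in $K^\times$.
By \eqref{eq:units}, $\nrd(h_2)=\alpha u^2$ with $u\in R^\times$. Taking
$h=u^{-1}h_2$ proves the proposition.

\subsection{}

To remove the assumption that $\alpha$ is prime to $2$, we need small
representatives of residue classes. We obtain them by the Poisson summation
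argument commonly used for admissible lattices (see e.g.\ \cite{Sk}), keeping
track of the dependence on $d$.

\begin{Lemma}
Let $a_1,\dots,a_d$ be real numbers and $r_1,\dots,r_d$ positive numbers with
$r_1\cdots r_d\ge2^dD$. Then there is $x\in R$ with $|\sigma_j(x)-a_j|<r_j$ for
all $j$.
\end{Lemma}

\begin{proof}
The function $\phi(t)=\max(0,1-|t|)$ has Fourier transform
$\hat\phi(t)=(\sin\pi t/\pi t)^2$. Let $\Omega$ be the lattice of vectors
$(r_j\sigma_j(\xi))_j$, where $\xi$ runs through the inverse different of $K$. By
Poisson summation,
\[
\sum_{x\in R}\prod_j\phi\Big(\frac{\sigma_j(x)-a_j}{r_j}\Big)
\ge\frac{r_1\cdots r_d}{\sqrt D}\,(1-\Sigma),\qquad
\Sigma=\sum_{0\ne v\in\Omega}\prod_j\hat\phi(v_j),
\]
provided that $\Sigma$ converges. It is therefore enough to show that $\Sigma<1$.

A non-zero $\xi$ has $|N(\xi)|\ge1/D$, so $\prod_j|v_j|\ge2^d$ for every non-zero
$v\in\Omega$. In particular, each cube $2n+[-1,1)^d$ with $n\in\Z^d$ contains at
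most one point of $\Omega$. As
$\hat\phi(t)\le|\pi t|^{-1/2}\min(1,|\pi t|^{-3/2})$, we conclude that
\[
\Sigma\le(2\pi)^{-d/2}\Big(1+2\pi^{-3/2}\sum_{n\ge1}(2n-1)^{-3/2}\Big)^d
<\Big(\frac{1.7}{\sqrt{2\pi}}\Big)^d<1.\qedhere
\]
\end{proof}

\subsection{}

Fix $0<\eta<1/2$ and put $c_\eta=\prod_p\max_{e\ge0}(e+1)p^{-e\eta}$. All factors
are at least $1$, and all but finitely many are equal to $1$. There are at most
$d$ primes of $K$ above each $p$, so
\begin{equation}\label{eq:tau}
\tau(\beta)\le c_\eta^d\,N(\beta)^\eta\quad\text{for all }\beta\in R^+.
\end{equation}
Put
\[
A_\eta=2\,(11\,c_\eta\,\delta^{3/2})^{2/(1-2\eta)},
\]
and note that $A_\eta\ge32\,\delta^2$.

Let $\alpha\in R^+$ be a square modulo $2R$ with $N(\alpha)\ge A_\eta^d$. Choose
$x_0\in R$ which is divisible by exactly those primes above $2$ that do not divide
$\alpha$. Apply the lemma with $a_j=-\sigma_j(x_0)/2$ and
$r_j=(\sigma_j(\alpha)/8)^{1/2}$; this is allowed since $A_\eta\ge32\,\delta^2$. We
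obtain $x\equiv x_0\pmod{2R}$ with $\sigma_j(x)^2<\sigma_j(\alpha)/2$ for all $j$.

The element $\alpha'=\alpha-x^2$ is totally positive, prime to $2$ and a square
modulo $2R$, and $N(\alpha')>(A_\eta/2)^d$. By \eqref{eq:tau} it satisfies
\eqref{eq:hyp}. The proposition with $g=1$ gives an element of
$B\cap\widehat\Lambda=\Lambda$ of reduced norm $\alpha'$. So $\alpha$ is a sum of
five squares.

Now let $\alpha$ be any sum of $s\ge1$ non-zero squares $x_i^2$ in $R$. It is a
square modulo $2R$, and since the geometric mean is superadditive,
\[
N(\alpha)^{1/d}\ge\sum_iN(x_i^2)^{1/d}\ge s.
\]
Hence either $s<A_\eta$, or $\alpha$ is a sum of five squares. It follows that
$P(R)\le A_\eta$.

Choosing $\eta$ with $3/(1-2\eta)=3+\epsilon$ gives the first value of $A$. For
$\eta=1/4$ only the primes $p\le13$ contribute to $c_\eta$, and
$c_{1/4}=8.44\ldots<9$. So $A_{1/4}<2\cdot99^4\,\delta^6<2\times10^8\,\delta^6$,
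which gives the second.

\section{Proof of Theorems 2 and 3}

\subsection{}

A prime $\ell>500\,\delta^3$ is congruent to $1$ modulo $2$, and $\tau(\ell)\le2^d$.
As $500>22^2$, the proposition applies to $\alpha=\ell$.

Choose $g\in\widehat\MM\cap\widehat B^\times$ with $\nrd(g)=\beta$. The proposition
gives an element $\gamma=gh$ of $B\cap\widehat\MM=\MM$ with reduced norm
$\ell\beta$. Then $2\gamma\in\Lambda$, and so $4\ell\beta$ is a sum of four squares.

\subsection{}

Suppose that $\beta$ is a sum of three squares in $K$. Then there is $\xi\in B$ of
reduced trace zero with $\xi^2=-\beta$. Being integral, $\xi$ lies in a maximal
order, so $g^{-1}\xi g\in\widehat\MM$ for some $g\in\widehat B^\times$. The reduced
norm of $g$ need not lie in $K^+$. We correct it by class field theory, as in the
study of selective orders by Chinburg and Friedman \cite{CF}.

The field $E=K(\xi)$ is a totally imaginary quadratic extension of $K$. Let $\chi$
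be the restriction to $\widehat K^\times$ of the associated idele class character.
As this character is the sign at every real place, we have
\[
\ker\chi=K^+\cdot\nrd(\widehat E^\times),\qquad
\chi(\theta)=\operatorname{sign}N(\theta)=-1.
\]
Hence there are $e\in\{0,1\}$ and $t\in\widehat E^\times$ with
$\theta^e\nrd(tg)\in K^+$. Choose $z\in\widehat\MM\cap\widehat B^\times$ with
$\nrd(z)=\theta^e$, and apply the proposition to $tgz$. We get
\[
\gamma=tgu\in B^\times,\quad\text{where } u=zh\in\widehat\MM
\text{ and }\nrd(u)=\theta^e\ell.
\]
The element $t$ commutes with $\xi$, and
$\theta\ell u^{-1}=\theta^{1-e}\bar u\in\widehat\MM$. Therefore
\[
\xi'=\theta\ell\,\gamma^{-1}\xi\gamma=(\theta\ell u^{-1})(g^{-1}\xi g)\,u
\in B\cap\widehat\MM=\MM.
\]
So $2\xi'$ is an element of $\Lambda$ of reduced trace zero and reduced norm
$(2\theta\ell)^2\beta$. This proves Theorem~2.

\subsection{}

Let $H_0$ be a cyclic cubic field of conductor
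\[
q=7\cdot13\cdot19\cdot31\cdot37\cdot43\cdot61=5201836549.
\]
By genus theory its class group has $3$-rank at least $6$. The Golod--Shafarevich
criterion (see \cite{Ro}) says that a totally real cubic field has an infinite
$3$-class field tower once this rank is at least $2+2\sqrt3$. So the tower
$H_0\subset H_1\subset\cdots$ is infinite. Each $H_j$ is Galois over $\Q$ of degree
a power of $3$, hence totally real, and has root discriminant $q^{2/3}$.

Let $F'$ be a totally real number field containing $\sqrt5$, and put $K_j=F'H_j$.
These fields have unbounded degree and the following three properties.

(i) The root discriminant of $K_j$ is at most $\delta_0=q^{2/3}\delta_{F'}$, where
$\delta_{F'}$ is that of $F'$. Indeed, the different of a compositum divides the
product of the differents.

(ii) The degree $[K_j:F']$ is odd. So an element of $F'$ of negative norm also has
negative norm in $K_j$.

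(iii) Every element of $K_j^+$ is a sum of three squares in $K_j$. Indeed, every
dyadic completion of $K_j$ contains the quadratic extension $\Q_2(\sqrt5)$, which
splits $(-1,-1)$. Thus $x^2+y^2+z^2$ is isotropic at all finite places, and the
Hasse--Minkowski theorem applies.

Fix a prime $\ell>500\,\delta_0^3$ and $\theta\in\OO_{F'}$ of negative norm $-n$.
Then $\theta$ divides $n$. By Theorem~2, every element of $(2n\ell)^2\OO_{K_j}^+$
is a sum of three squares in $\OO_{K_j}$, for all $j$.

For $F'=\Q(\sqrt5)$ we take $\theta=(1+\sqrt5)/2$, so that $n=1$. Here
$500\,\delta_0^3=500\cdot5^{3/2}q^2<1.6\times10^{23}$. We can therefore choose
$\ell<3.2\times10^{23}$, and then $m=4\ell^2<10^{48}$.

For a general lattice $(L,Q)$, choose non-zero pairwise orthogonal vectors
$v_1,v_2,v_3\in L$. Put $a_i=Q(v_i)$ and
$F'=F(\sqrt5,\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$. Let $c$ be a positive integer for
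which all $c/\sqrt{a_i}$ are algebraic integers. The vectors $(c/\sqrt{a_i})v_i$
show that $L\otimes\OO_{K_j}$ represents the form $c^2(x^2+y^2+z^2)$. So we may
take $m=(2cn\ell)^2$. This proves Theorem~3.

\section{Proof of Theorem 4}

\subsection{}

Let $\zeta$ be a primitive $p$-th root of unity and $K=\Q(\zeta+\zeta^{-1})$, so
that $\delta<p$. The elements $\omega_a=\zeta^a+\zeta^{-a}$, $1\le a<p/2$, form a
$\Z$-basis of $R$. Put $n=\lfloor\sqrt p/5\rfloor$. For large $p$, the construction
of Erd\H os and Tur\'an \cite{ET} gives a set $I$ of $n$ integers in $(p/8,p/4)$
whose sums $a+b$, $a<b$, are all distinct. It suffices to show that
$\alpha=\sum_{a\in I}\omega_a^2$ is not a sum of fewer than $n$ squares.

Suppose that $\alpha=\sum_ix_i^2$. Write $x_i=\sum_{c\in\Z/p}f_i(c)\zeta^c$ with an
even function $f_i:\Z/p\to\Z$. After adding a constant to $f_i$, we may assume
that $0$ is a most frequent value. Let $s_i$ be the size of the support of $f_i$.
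With $\Tr$ denoting the trace from $\Q(\zeta)$ to $\Q$, we have
\[
\Tr(x_i^2)=\sum_{\{c,c'\}}\big(f_i(c)-f_i(c')\big)^2,\qquad
\sum_i\Tr(x_i^2)=\Tr(\alpha)<2np.
\]
At least $ps_i/2$ unordered pairs have $f_i(c)\ne f_i(c')$, so $s_i<4n$. The pairs
with exactly one point in the support now give
$\Tr(x_i^2)\ge(p-4n)\sum_cf_i(c)^2$. As $p>8n^2+4n$, it follows that
\begin{equation}\label{eq:l2}
\sum_i\sum_cf_i(c)^2\le2n.
\end{equation}

The prime $2$ is unramified in $K$, so the congruence
$(\sum x_i)^2\equiv(\sum_{a\in I}\omega_a)^2$ modulo $2$ implies
$\sum x_i\equiv\sum_{a\in I}\omega_a$. Thus $\sum f_i-1_{\pm I}$ is constant modulo
$2$. This constant is zero, because the support has at most $4n<p$ points. So
$\sum f_i$ is odd at the $2n$ points of $\pm I$. By \eqref{eq:l2} there is a
partition $I=\bigcup I_i$ with $x_i=\sum_{a\in I_i}\pm\omega_a$. Expanding the
squares, we find
\[
\sum_i\ \sum_{a,b\in I_i,\ a<b}\pm(\omega_{a+b}+\omega_{b-a})=0.
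\]
The indices $a+b$ are distinct and lie in $(p/4,p/2)$, while $0<b-a<p/8$. Hence the
sum is empty, and no $I_i$ has more than one element. So at least $n$ squares are
used.

\subsection{}

Let $H_j$ be the fields of part 5.3. Choose primes $p_1,\dots,p_n\equiv1\pmod4$ not
dividing $q$, with $p_k>1+2\sum_{i<k}(p_i+1)$ for each $k$. The fields
$H_j(\sqrt{p_1},\dots,\sqrt{p_n})$ have bounded root discriminant. By Theorem~1,
the ring of integers of their union has finite Pythagoras number.

For the lower bound we follow the argument of Scharlau \cite{Sc}, in the form given
in \cite[Sec.~3.1]{DGMY}. Put $\rho_i=(1+\sqrt{p_i})/2$ and
$\alpha_k=\rho_1^2+\dots+\rho_k^2$. Fix $j$ and let
$F_k=H_j(\sqrt{p_1},\dots,\sqrt{p_k})$. We show by induction that $\alpha_k$
requires $k$ squares in $\OO_{F_k}$; the case $k=0$ is trivial.

As $p_k$ is unramified in $F_{k-1}$, we have $\OO_{F_k}=\OO_{F_{k-1}}[\rho_k]$. If
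$\alpha_k=\sum_{i=1}^s(a_i+b_i\rho_k)^2$ with $a_i,b_i\in\OO_{F_{k-1}}$, and
$b=\sum b_i^2$, then
\[
b+2\sum a_ib_i=1,\qquad \sum a_i^2+\frac{p_k-1}{4}\,(b-1)=\alpha_{k-1}.
\]
The first equation shows that $b\ne0$. By a theorem of Siegel \cite[Th.~III]{Si2},
the conjugates of a totally positive algebraic integer other than $1$ have mean at
least $3/2$. The conjugates of $\alpha_{k-1}$ have mean
$\sum_{i<k}(p_i+1)/4<(p_k-1)/8$, so the second equation forces $b=1$. Then exactly
one $b_i$ is non-zero, and the corresponding $a_i$ vanishes by the first equation.
Hence $\alpha_{k-1}$ is a sum of $s-1$ squares in $\OO_{F_{k-1}}$, and $s\ge k$.

Since $j$ was arbitrary, $\alpha_n$ requires $n$ squares in the union as well.

\begin{thebibliography}{99}

\bibitem{Al} N.~Alon, T.~F.~Bloom, W.~T.~Gowers, D.~Litt, W.~Sawin, A.~Shankar,
J.~Tsimerman, V.~Wang, M.~M.~Wood, Remarks on the disproof of the unit distance
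conjecture, arXiv:2605.20695.

\bibitem{Bl} D.~Blasius, Hilbert modular forms and the Ramanujan conjecture, in
{\em Noncommutative Geometry and Number Theory}, Aspects Math. E37, Vieweg, 2006,
35--56.

\bibitem{CF} T.~Chinburg, E.~Friedman, An embedding theorem for quaternion
algebras, {\em J. London Math. Soc.} {\bf 60} (1999), 33--44.

\bibitem{DGMY} N.~Daans, S.~Gajovi\'c, S.~H.~Man, P.~Yatsyna, Pythagoras numbers
for infinite algebraic fields, arXiv:2502.11222.

\bibitem{ET} P.~Erd\H os, P.~Tur\'an, On a problem of Sidon in additive number
theory, and on some related problems, {\em J. London Math. Soc.} {\bf 16} (1941),
212--215.

\bibitem{HKK} J.~S.~Hsia, Y.~Kitaoka, M.~Kneser, Representations of positive
definite quadratic forms, {\em J. Reine Angew. Math.} {\bf 301} (1978), 132--141.

\bibitem{JL} H.~Jacquet, R.~P.~Langlands, {\em Automorphic Forms on GL(2)},
Lecture Notes in Math. 114, Springer, 1970.

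\bibitem{KKOY} V.~Kala, S.~D.~Kominers, M.~Oller, P.~Yatsyna, Kitaoka's Conjecture
on universal quadratic forms is true, arXiv:2611.37744.

\bibitem{KMVY} V.~Kala, S.~H.~Man, R.~Visser, P.~Yatsyna, Explicit Tartakowsky
theorem and universality criterion sets over totally real number fields,
arXiv:2611.21117.

\bibitem{KY1} V.~Kala, P.~Yatsyna, Lifting problem for universal quadratic forms,
{\em Adv. Math.} {\bf 377} (2021), 107497.

\bibitem{KY2} V.~Kala, P.~Yatsyna, On Kitaoka's conjecture and lifting problem for
universal quadratic forms, {\em Bull. London Math. Soc.} {\bf 55} (2023),
854--864; arXiv:2110.06260.

\bibitem{KV} M.~Kirschmer, J.~Voight, Algorithmic enumeration of ideal classes for
quaternion orders, {\em SIAM J. Comput.} {\bf 39} (2010), 1714--1747.

\bibitem{LPS} A.~Lubotzky, R.~Phillips, P.~Sarnak, Ramanujan graphs,
{\em Combinatorica} {\bf 8} (1988), 261--277.

\bibitem{Ma} J.~Martinet, Tours de corps de classes et estimations de
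discriminants, {\em Invent. Math.} {\bf 44} (1978), 65--73.

\bibitem{Ro} P.~Roquette, On class field towers, in {\em Algebraic Number Theory}
(J.~W.~S.~Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967, 231--249.

\bibitem{Sc} R.~Scharlau, On the Pythagoras number of orders in totally real number
fields, {\em J. Reine Angew. Math.} {\bf 316} (1980), 208--210.

\bibitem{Si1} C.~L.~Siegel, Darstellung total positiver Zahlen durch Quadrate,
{\em Math. Z.} {\bf 11} (1921), 246--275.

\bibitem{Si2} C.~L.~Siegel, The trace of totally positive and real algebraic
integers, {\em Ann. of Math.} {\bf 46} (1945), 302--312.

\bibitem{Sk} M.~M.~Skriganov, Constructions of uniform distributions in terms of
geometry of numbers, {\em St. Petersburg Math. J.} {\bf 6} (1995), 635--664.

\bibitem{Vo} J.~Voight, {\em Quaternion Algebras}, Graduate Texts in Math. 288,
Springer, 2021.

\end{thebibliography}

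\end{document}
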